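\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{2-factors with exactly $k$ cycles in digraphs\\ under Woodall's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{clm}{Claim}[section]
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a digraph of order $n$ in which $d^+(u)+d^-(v)\ge n$ whenever $u\ne v$ and $uv$ is not an arc. Chiba and Yamashita proved that if $n\ge 12k+3$, then $D$ can be partitioned into exactly $k$ directed cycles of length at least three, and they noted that no bound below $4k-1$ is possible. We show that $n\ge 4k-1$ suffices when $n$ is sufficiently large. This determines the best order condition for every large $k$. We also show that $n\ge 6k+33$ suffices for every $k$.
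\end{abstract}

\section{Introduction}\label{intro}

We consider finite digraphs without loops or multiple arcs; two opposite arcs are allowed. Paths and cycles in a digraph are always directed, and disjoint means vertex-disjoint. For a digraph $D$ with vertex set $V(D)$ and arc set $E(D)$, we write $d^+(v)$ and $d^-(v)$ for the \textit{out-degree} and the \textit{in-degree} of a vertex $v$, and put
$$\sigma(D)=\min\{d^+(u)+d^-(v): u\ne v,\ uv\notin E(D)\},$$
with $\sigma(D)=\infty$ if all possible arcs are present. For a graph $G$, the minimum degree sum of two nonadjacent vertices is denoted by $\sigma_2(G)$. A \textit{$2$-factor} of a graph or digraph is a set of disjoint cycles covering all vertices.

Ore \cite{Ore} proved that a graph $G$ of order $n\ge3$ with $\sigma_2(G)\ge n$ is hamiltonian. Brandt, Chen, Faudree, Gould and Lesniak \cite{Brandt} found that under the same condition the number of cycles in a 2-factor can be prescribed.

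\begin{thm}[Brandt, Chen, Faudree, Gould and Lesniak \cite{Brandt}]\label{BCFGL}
Let $k$ be a positive integer and $G$ a graph of order $n\ge 4k$. If $\sigma_2(G)\ge n$, then $G$ has a $2$-factor with exactly $k$ cycles.
\end{thm}

The theorem of Enomoto \cite{Enomoto} and Wang \cite{Wang} on disjoint cycles lowers the order condition to $n\ge 4k-1$, which is sharp; see the survey \cite{Survey}. Woodall \cite{Woodall} extended Ore's theorem to digraphs.

\begin{thm}[Woodall \cite{Woodall}]\label{Woodall}
Let $D$ be a digraph of order $n\ge 2$. If $\sigma(D)\ge n$, then $D$ is hamiltonian.
\end{thm}

A graph becomes a digraph when every edge is replaced by a cycle of length two. A directed version of Theorem \ref{BCFGL} must therefore exclude such cycles, and we use the following terms.

\begin{definition}
Let $D$ be a digraph and $k$ a positive integer.

(1) A cycle of $D$ is \textit{proper} if its length is at least $3$, and \textit{short} if its length is $3$ or $4$;

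(2) $D$ is \textit{$k$-partitionable} if it has a 2-factor with exactly $k$ cycles, all of them proper.
\end{definition}

\begin{thm}[Chiba and Yamashita \cite{CY}]\label{CY}
Let $D$ be a digraph of order $n$. If $\sigma(D)\ge n$ and $n\ge 12k+3$, then $D$ is $k$-partitionable.
\end{thm}

Chiba and Yamashita pointed out that the bound $12k+3$ is caused by their method, while their examples only show that $n\ge 4k-1$ is necessary. This left open the problem of finding the right order condition, and we know of no later improvement. Our first theorem halves the coefficient of $k$. Our second, which is the main result, closes the gap for all large $k$.

\begin{thm}\label{six}
Let $D$ be a digraph of order $n$. If $\sigma(D)\ge n$ and $n\ge 6k+33$, then $D$ is $k$-partitionable.
\end{thm}

\begin{thm}\label{main}
There is an absolute constant $n_0$ with the following property. Let $D$ be a digraph of order $n\ge n_0$. If $\sigma(D)\ge n$ and $n\ge 4k-1$, then $D$ is $k$-partitionable. Moreover, $D$ contains $k$ disjoint short cycles.
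\end{thm}

\noindent\textbf{Remark.} (1) In Theorem \ref{main}, neither $\sigma(D)\ge n$ nor $n\ge 4k-1$ can be weakened (see Section \ref{remarks}).

(2) Since $n_0$ does not depend on $k$, the best order condition in Theorem \ref{CY} is exactly $n\ge 4k-1$ whenever $k\ge (n_0+1)/4$. The constant $n_0$ comes from the regularity lemma and is very large. The finitely many pairs $(n,k)$ with $4k-1\le n<\min\{n_0,\,6k+33\}$ are not covered by our theorems.

(3) By the correspondence between digraphs and bipartite graphs with a perfect matching (see \cite[Section 2]{CY}), Theorem \ref{main} has the following consequence. Let $G$ be a balanced bipartite graph of order $2n$, where $n\ge\max\{n_0,4k-1\}$, in which any two nonadjacent vertices from different classes have degree sum at least $n+2$. Then every perfect matching of $G$ lies in a 2-factor with exactly $k$ cycles, each of length at least $6$.

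\medskip
Section \ref{pre} collects the notation and the lemmas. Theorems \ref{six} and \ref{main} are proved in Sections \ref{pfsix} and \ref{pfmain}. Section \ref{remarks} contains the examples behind Remark (1) and a conjecture.

\section{Preliminaries}\label{pre}

\subsection{Basic terminology and notation}

Let $H$ be a digraph. A \textit{digon} is a cycle of length $2$, and a \textit{triangle} is a cycle of length $3$. Two vertices are \textit{adjacent}, or \textit{neighbors}, if there is an arc between them in some direction. They are \textit{doubly joined} if they form a digon. An arc is \textit{one-way} if it lies in no digon. A set of vertices is \textit{independent} if it spans no arc, and $\alpha(H)$ is the largest size of such a set. A \textit{matching} is a set of disjoint arcs. We write $H[U]$ for the subdigraph induced by $U$.

For a vertex $v$ with out-neighborhood $N^+(v)$ and in-neighborhood $N^-(v)$, put $d(v)=d^+(v)+d^-(v)$ and
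$$O(v)=N^+(v)\setminus N^-(v),\quad I(v)=N^-(v)\setminus N^+(v),\quad J(v)=N^+(v)\cap N^-(v).$$
Let $K(v)$ be the set of vertices other than $v$ that are not adjacent to $v$. Observe that $J(v)$ is independent if $H$ has no triangle.

For disjoint nonempty vertex sets $A$ and $B$, the \textit{density} of the ordered pair $(A,B)$ is the number of arcs from $A$ to $B$ divided by $|A||B|$. The pair is \textit{$\gamma$-regular} if, for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|>\gamma|A|$ and $|B'|>\gamma|B|$, the densities of $(A',B')$ and $(A,B)$ differ by less than $\gamma$.

\subsection{Lemmas}

As in \cite{Brandt,CY}, we first find disjoint cycles and then turn them into a 2-factor. The second step is provided by the next result, which is stated in \cite[Section 3]{CY} in the equivalent language of bipartite graphs. It needs one spare cycle.

\begin{lem}[Chiba and Yamashita \cite{CY}]\label{merge}
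Let $k\ge1$ and let $D$ be a digraph of order $n>3(k+1)$ with $\sigma(D)\ge n$. If $D$ contains $k+1$ disjoint proper cycles, then $D$ is $k$-partitionable.
\end{lem}

We also quote the degree form of the regularity lemma for digraphs.

\begin{lem}[Alon and Shapira \cite{AS}; see \cite{KKO} for this form]\label{reg}
For all $\gamma\in(0,1)$ and $m_0$ there is $m_1$ such that the following holds. If $D$ is a digraph of sufficiently large order $n$ and $\theta\in[0,1]$, then there are a partition $V_0,V_1,\ldots,V_m$ of $V(D)$ and a spanning subdigraph $D'$ of $D$ such that

\emph{(1)} $m_0\le m\le m_1$, $|V_0|\le\gamma n$ and $|V_1|=\cdots=|V_m|$;

\emph{(2)} in passing from $D$ to $D'$, each out-degree and each in-degree drops by less than $(\theta+\gamma)n$;

\emph{(3)} in $D'$, the sets $V_1,\ldots,V_m$ are independent, and each pair $(V_i,V_j)$ with distinct $i,j\ge1$ is $\gamma$-regular with density $0$ or at least $\theta$.
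\end{lem}

The degree condition is mostly used in the following form.

\begin{lem}\label{basic}
Let $H$ be a digraph of order $m$ with $\sigma(H)\ge m-g$, and let $U\subseteq V(H)$.

\emph{(1)} If $a\ne b$ and $ba\notin E(H)$, then $|N^+(b)\cap N^-(a)|\ge |U\setminus(N^+(b)\cup N^-(a))|-g$.

\emph{(2)} If $U$ is independent and $|U|\ge2$, then $\sum_{u\in U}d(u)\ge(m-g)|U|$, and some $u\in U$ satisfies both $d(u)\ge m-g$ and $|J(u)|\ge|U|-g$.
\end{lem}
\begin{proof}
Part (1) follows from $|N^+(b)\cap N^-(a)|\ge m-g-|N^+(b)\cup N^-(a)|$. For (2), order $U$ cyclically and add the inequalities $d^+(u)+d^-(v)\ge m-g$ over consecutive pairs $u,v$. This gives the bound on the sum, and so some $u\in U$ has $d(u)\ge m-g$. As $u$ has at most $m-|U|$ neighbors, $|J(u)|\ge |U|-g$.
\end{proof}

Lemmas \ref{small}--\ref{trianglefree} describe digraphs without short cycles. Part (1) of Lemma \ref{small} is essentially \cite[Lemma 2]{CY}. Part (2) is a weak bound towards the Caccetta--H\"aggkvist conjecture, obtained by the type of induction used in \cite{CH}. Better constants are known, but we include the few lines that we need.

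\begin{lem}\label{small}
Let $H$ be a digraph of order $m\ge1$.

\emph{(1)} If $H$ has no triangle, then some vertex has out-degree at most $m/2$.

\emph{(2)} If $H$ has no cycle of length at most $4$, then some vertex has out-degree at most $0.32m$.

\noindent The same statements hold for in-degrees.
\end{lem}
\begin{proof}
Let $s$ be the minimum out-degree. We may assume that $s\ge1$. By averaging, some vertex $v$ has $d^-(v)\ge s$. In (1), any $x\in N^+(v)$ satisfies $N^+(x)\cap N^-(v)=\emptyset$, so $2s\le m$.

We prove (2) by induction on $m$. Let $S_i$ be the set of vertices that can be reached from $v$ by a walk of length between $1$ and $i$. Then $S_3$ is disjoint from $\{v\}\cup N^-(v)$. For $i=1,2$, the induction hypothesis gives a vertex of $S_i$ with at most $0.32|S_i|$ out-neighbors in $S_i$, so $|S_{i+1}|\ge s+0.68|S_i|$. Since $|S_1|\ge s$, we get $m\ge s+|S_3|\ge 3.1424s$, and hence $s\le0.32m$. For in-degrees, reverse all arcs.
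\end{proof}

\begin{lem}\label{arc}
Let $H$ be a digraph of order $m$ with at least one arc and no cycle of length at most $4$. Then $H$ has an arc $ab$ with $d^-(a)+d^+(b)\le 0.66m$.
\end{lem}
\begin{proof}
If no vertex has both an in-neighbor and an out-neighbor, then every arc will do. Otherwise choose $v$ such that $I=I(v)$ and $O=O(v)$ are nonempty, and let $K=K(v)$. By Lemma \ref{small} (2), some $a\in I$ has at most $0.32|I|$ in-neighbors in $I$, and some $b\in O$ has at most $0.32|O|$ out-neighbors in $O$. As there is no cycle of length at most $4$, we have $N^-(a)\subseteq I\cup K$, $N^+(b)\subseteq O\cup K$ and $N^-(a)\cap N^+(b)=\emptyset$. Thus
$$\big(d^-(a)+d^+(v)\big)+\big(d^-(v)+d^+(b)\big)\le 1.32(|I|+|O|)+|K|\le1.32m,$$
and one of the arcs $av$, $vb$ is as required.
\end{proof}

\begin{lem}\label{trianglefree}
Let $H$ be a digraph of order $m\ge3$ with no triangle. If $\sigma(H)\ge m-g$, where $g\ge0$, then $\alpha(H)\ge(m-5g)/2$.
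\end{lem}
\begin{proof}
Let $v$ be a vertex with $O(v)\ne\emptyset$. By Lemma \ref{small} (1), some $x\in O(v)$ has at most $|O(v)|/2$ out-neighbors in $O(v)$. We have $xv\notin E(H)$ and $N^+(x)\cap N^-(v)=\emptyset$, so Lemma \ref{basic} (1) with $U=O(v)$ gives $0\ge|O(v)|/2-g$. Hence $|O(v)|\le 2g$ for every $v$, and by symmetry $|I(v)|\le2g$.

Since $m\ge3$ and $H$ has no triangle, there are distinct $u,v$ with $uv\notin E(H)$. Then $|J(u)|+|J(v)|\ge d^+(u)+d^-(v)-4g\ge m-5g$, and both $J(u)$ and $J(v)$ are independent.
\end{proof}

The last lemma is the core of the proof of Theorem \ref{main}. Call $w:V(H)\to[0,1]$ a \textit{cover} of $H$ if the vertices of every digon have total weight at least $1/2$, and the vertices of every short cycle have total weight at least $1$.

\begin{lem}\label{cover}
Let $0<\varepsilon\le 0.1$, $\rho=\varepsilon/100$ and $\eta=\rho^2/1000$. Let $H$ be a digraph of order $m\ge1/\eta$ with $\sigma(H)\ge(1-\eta)m$ and $\alpha(H)<(\frac12-\varepsilon)m$. Then every cover of $H$ has total weight greater than $(\frac14+\eta)m$.
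\end{lem}
\begin{proof}
Suppose that a cover $w$ has total weight at most $(\frac14+\eta)m$. For $0<t\le\frac14$, put
$$A_t=\{v:w(v)\le\tfrac14-t\},\quad B_t=\{v:w(v)\ge\tfrac14+t\},\quad C_t=\{v:w(v)\ge\tfrac12+2t\}.$$
Let $a(t)$, $b(t)$, $c(t)$ be the sizes of these sets divided by $m$, and let $f(t)=b(t)+2c(t)-a(t)$. Computing the contribution of each vertex, we find that
\begin{equation}\label{integral}
\int_0^{1/4}f(t)\,dt=\frac1m\sum_{v\in V(H)}\Big(w(v)-\frac14\Big)\le\eta .
\end{equation}

First we bound $f$ from below. Since $w$ is a cover, $H[A_t]$ has no cycle of length at most $4$. Suppose that $A_t$ is not independent. By Lemma \ref{arc} and Lemma \ref{basic} (1) with $U=A_t$, some arc of $H[A_t]$ lies in at least $0.34|A_t|-\eta m$ triangles of $H$. The third vertex of each of these triangles belongs to $C_t$, and $C_t\subseteq B_t$. Therefore
\begin{equation}\label{dep}
f(t)\ge 3c(t)-a(t)\ge 0.02\,a(t)-3\eta\quad\mbox{if $A_t$ is not independent.}
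\end{equation}
Suppose now that $A_t$ is independent. We have $J(u)\subseteq B_t$ for all $u\in A_t$, so $b(t)\ge a(t)-\eta$. This follows from Lemma \ref{basic} (2) if $|A_t|\ge2$, and from $m\ge1/\eta$ otherwise. Therefore
\begin{equation}\label{indep}
f(t)\ge 2c(t)-\eta\quad\mbox{if $A_t$ is independent.}
\end{equation}

Next we show that
\begin{equation}\label{light}
a(\rho)\ge4\rho .
\end{equation}
Let $hm$ be the number of vertices of weight at least $\frac13$, and let $H'$ be obtained by deleting them. Then $H'$ has no triangle and $\sigma(H')\ge|V(H')|-(h+\eta)m$. If $h<\varepsilon/4$, then Lemma \ref{trianglefree} gives $\alpha(H')\ge(\frac12-3h-\frac52\eta)m\ge(\frac12-\varepsilon)m$, a contradiction. So $b(t)\ge h\ge\varepsilon/4$ for $t\le\frac1{12}$. As $a$ is nonincreasing and at most $1$, (\ref{integral}) yields
$$\rho+\frac{a(\rho)}4\ge\int_0^{1/4}a(t)\,dt\ge\frac{\varepsilon}{48}-\eta\ge2\rho,$$
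which proves (\ref{light}).

By (\ref{dep}) and (\ref{indep}), $f\ge-3\eta$ everywhere. Thus $\int_0^{\rho/3}f(t)\,dt\le2\eta$ by (\ref{integral}), and we can fix $t\in(0,\rho/3]$ with $f(t)\le6\eta/\rho=0.006\rho$. Since $a(t)\ge a(\rho)\ge 4\rho$, (\ref{dep}) shows that $A_t$ is independent. From (\ref{indep}) and the definition of $f$ we get
\begin{equation}\label{tight}
c(t)<\rho\quad\mbox{and}\quad b(t)\le a(t)+\rho .
\end{equation}

We claim that all neighbors of vertices of $A_\rho$ lie in $B_t$. Suppose that $x\notin B_t$ has a neighbor in $A_\rho$. For $u\in A_\rho$ we have $w(u)+w(x)<\frac12+t-\rho<\frac12$, so the sets $N^-(x)\cap A_\rho$ and $N^+(x)\cap A_\rho$ are disjoint. Reversing all arcs if necessary, we may assume that the first is at least as large as the second. Choose $u\in N^-(x)\cap A_\rho$. Then $xu\notin E(H)$, the vertex $x$ has at most $|A_\rho|/2$ out-neighbors in $A_\rho$, and $u$ has no in-neighbor in $A_\rho\subseteq A_t$. By Lemma \ref{basic} (1) with $U=A_\rho$ and by (\ref{light}), the arc $ux$ lies in at least $(2\rho-\eta)m$ triangles. The third vertex of each has weight greater than $\frac12+\rho-t\ge\frac12+2t$. Hence $c(t)\ge2\rho-\eta$, contrary to (\ref{tight}). This proves the claim.

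Finally, $|A_\rho|\ge4\rho m\ge2$, so by Lemma \ref{basic} (2) some $u\in A_\rho$ has $d(u)\ge(1-\eta)m$. The claim gives $b(t)\ge(1-\eta)/2$, and then (\ref{tight}) gives $a(t)\ge\frac12-\varepsilon$. Since $A_t$ is independent, this is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{six}}\label{pfsix}

Let $D$ be a digraph of order $n\ge6k+33$ with $\sigma(D)\ge n$. As in \cite{CY}, choose a set $\mathcal C$ of disjoint short cycles so that $t=|\mathcal C|$ is maximum and, subject to this, the number $t_1$ of triangles in $\mathcal C$ is maximum. We shall show that $n\le6t+32$. Then $t\ge k+1$, and Lemma \ref{merge} applies.

Let $R$ be the set of vertices not covered by $\mathcal C$, so that $D[R]$ has no short cycle. For a path $P$ of order $2$ or $3$ in $D[R]$ from $a$ to $b$, let $W(P)=(N^+(b)\cap N^-(a))\setminus V(P)$. Each vertex of $W(P)$ forms a short cycle with $P$, and hence $W(P)\cap R=\emptyset$.

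\begin{clm}\label{clean}
There is a set $S\subseteq R$ with $|S|\le13$ such that, in $D[R\setminus S]$, every path $P$ of order $2$ has $|W(P)|\le t_1$ and every path $P$ of order $3$ has $|W(P)|\le t$.
\end{clm}
\begin{proof}
Let $P_1,\ldots,P_j$ be disjoint paths of order $2$ or $3$ in $D[R]$, and let $C\in\mathcal C$. By the maximality of $t$, we cannot pick two distinct vertices of $C$ from $W(P_i)$ and $W(P_{i'})$ with $i\ne i'$. So either at most one of the sets $W(P_i)\cap V(C)$ is nonempty, or each has at most one element. Thus $\sum_i|W(P_i)\cap V(C)|\le\max\{|V(C)|,j\}$.

If $P$ has order $2$, then $W(P)$ meets no $4$-cycle of $\mathcal C$, by the maximality of $t_1$. It follows that there are no three disjoint paths of order $2$ with $|W(P)|>t_1$, and no four disjoint paths of order $3$ with $|W(P)|>t$. Take a maximal family of disjoint such paths of each of the two orders, and let $S$ be the set of their vertices. Then $|S|\le4+9$.
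\end{proof}

Let $F=D[R\setminus S]$ and $r=|V(F)|$, so that
\begin{equation}\label{order}
n\le4t-t_1+13+r .
\end{equation}
In the rest of this section, $O(v)$, $I(v)$, $J(v)$ and $K(v)$ are taken in $F$. For a path $P$ of $F$ from $a$ to $b$, let $L(P)=V(F)\setminus(N^+(b)\cup N^-(a))$. If $P$ is a one-way arc or has order $3$, then $ba\notin E(D)$, and $N^+(b)\cap N^-(a)$ consists of $W(P)$ and possibly the middle vertex of $P$. By Lemma \ref{basic} (1) and Claim \ref{clean},
\begin{equation}\label{missed}
|L(P)|\le t_1\mbox{ if $P$ is a one-way arc},\qquad |L(P)|\le t+1\mbox{ if $P$ has order $3$}.
\end{equation}

\noindent\textbf{Case 1.} Some vertex $v$ of $F$ has $I(v)\ne\emptyset$ and $O(v)\ne\emptyset$.

Write $O,I,J,K$ for the four sets at $v$. By Lemma \ref{small} (1), choose $a\in I$ with at most $|I|/2$ in-neighbors in $I$, and $b\in O$ with at most $|O|/2$ out-neighbors in $O$. Since $F$ has no short cycle, $b$ has no out-neighbor in $I\cup J$, $a$ has no in-neighbor in $O\cup J$, and $N^+(b)\cap N^-(a)\cap K=\emptyset$. Hence
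$$|L(avb)|\ge|J|+\tfrac12(|I|+|O|),\qquad |L(av)|+|L(vb)|\ge|K|+\tfrac12(|I|+|O|).$$
Adding these and using (\ref{missed}), we get $r-1\le2t_1+t+1$. By (\ref{order}), $n\le5t+t_1+15\le6t+15$.

\medskip
\noindent\textbf{Case 2.} Case 1 does not occur, and $F$ has a one-way arc $ab$.

Every vertex $v$ of $F$ has $|J(v)|\le t+1$. Indeed, if $x$ and $y$ are distinct vertices of the independent set $J(v)$, then $J(v)\subseteq L(xvy)$. In this case $I(a)=O(b)=\emptyset$, so $t_1\ge|L(ab)|\ge r-|J(a)|-|J(b)|\ge r-2t-2$. By (\ref{order}), $n\le6t+15$.

\medskip
\noindent\textbf{Case 3.} Every arc of $F$ lies in a digon.

Suppose first that some vertex $v$ of $F$ has four neighbors $x_1,\ldots,x_4$ in $F$. The sets $J(x_i)\setminus\{v\}$ are pairwise disjoint, because $F$ has no $4$-cycle. So we may assume that the first two of them have at most $(r-1)/2$ vertices together. Then $t+1\ge|L(x_1vx_2)|\ge(r-1)/2$, and $n\le6t+16$ by (\ref{order}).

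Now let every vertex of $F$ have at most three neighbors in $F$. If $r\le4$, then $n\le4t+17$. Otherwise $F$ has two nonadjacent vertices, and by Lemma \ref{basic} (2) one of them, say $u$, has $d(u)\ge n$ in $D$. If $xy$ is an arc of a $4$-cycle of $\mathcal C$, then at most one of $ux$, $yu$ is an arc, by the maximality of $t_1$. So there are at most four arcs between $u$ and each $4$-cycle of $\mathcal C$, and at most six between $u$ and each triangle. Thus $n\le d(u)\le6t+2|S|+6\le6t+32$.

This proves Theorem \ref{six}.

\section{Proof of Theorem \ref{main}}\label{pfmain}

Put $\delta=10^{-4}$ and $\varepsilon_0=\delta^2/8$. Let $D$ be a digraph of sufficiently large order $n$ with $\sigma(D)\ge n$, and let $1\le k\le(n+1)/4$. Then $n>3(k+1)$, so the theorem follows from Lemma \ref{merge} whenever $D$ has $k+1$ disjoint short cycles.

Call $D$ \textit{extremal} if it has a set $X_1$ of at least $(\frac12-\varepsilon_0)n$ vertices such that all out-degrees and in-degrees in $D[X_1]$ are at most $\varepsilon_0n$. The proof has two parts. If $D$ is not extremal, we find the spare cycle. If $D$ is extremal, we either find the spare cycle or construct the 2-factor directly.

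\subsection{Showing that a nonextremal $D$ has $k+1$ disjoint short cycles}

We combine the regularity lemma with linear programming duality, a known method for tiling problems (see, for example, \cite{MS}). For the passage of degree sum conditions to reduced graphs, compare \cite{KOT}.

Let $\eta$ be given by Lemma \ref{cover} for $\varepsilon=\varepsilon_0/2$. Apply Lemma \ref{reg} with $\gamma=\eta^2/100$, $\theta=\eta/4$ and $m_0=\lceil1/\eta\rceil$, and put $\ell=|V_1|$. Define a digraph $H$ on $\{1,\ldots,m\}$ as follows. For $i\ne j$, let $ij$ be an arc if $D'$ has an arc from $V_i$ to $V_j$, or if $D$ has all possible arcs from $V_i$ to $V_j$. In either case, some of the arcs of $D$ from $V_i$ to $V_j$ form a $\gamma$-regular pair of density at least $\theta$.

\begin{clm}\label{reduced}
$\sigma(H)\ge(1-\eta)m$ and $\alpha(H)<(\frac12-\varepsilon)m$.
\end{clm}
\begin{proof}
Let $i\ne j$ and $ij\notin E(H)$. Then $uv\notin E(D)$ for some $u\in V_i$ and $v\in V_j$. By Lemma \ref{reg},
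$$n\le d_D^+(u)+d_D^-(v)\le2(\theta+\gamma)n+2|V_0|+\ell\big(d_H^+(i)+d_H^-(j)\big).$$
Since $n\ge m\ell$, we get $d_H^+(i)+d_H^-(j)\ge(1-2\theta-4\gamma)m\ge(1-\eta)m$.

Suppose that $H$ has an independent set of size at least $(\frac12-\varepsilon)m$. The union of the corresponding sets $V_i$ has at least $(\frac12-\varepsilon)(1-\gamma)n\ge(\frac12-\varepsilon_0)n$ vertices and is independent in $D'$. As $\theta+\gamma\le\varepsilon_0$, this makes $D$ extremal, a contradiction.
\end{proof}

Let $\mathcal C$ be the set of all cycles of $H$ of length at most $4$. Put $\lambda_C=2$ if $C$ is a digon, and $\lambda_C=1$ otherwise. Consider the linear program that maximizes $\sum_{C\in\mathcal C}x_C$ subject to $x_C\ge0$ and
\begin{equation}\label{load}
\sum_{C\ni i}\lambda_Cx_C\le1\quad\mbox{for all } i\in V(H).
\end{equation}
Its dual minimizes $\sum_iw(i)$ subject to $w\ge0$ and $\lambda_C\sum_{i\in V(C)}w(i)\ge1$ for all $C\in\mathcal C$. An optimal $w$ has no value above $1$, so it is a cover. By Claim \ref{reduced} and Lemma \ref{cover}, an optimal solution $x$ satisfies $\sum_Cx_C>(\frac14+\eta)m$.

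For each $C\in\mathcal C$ we now choose $\lfloor(1-\eta)x_C\ell\rfloor$ short cycles of $D$, each having $\lambda_C$ vertices in $V_i$ for every $i\in V(C)$. We choose them one at a time, keeping all of them disjoint. By (\ref{load}), at least $\eta\ell$ vertices of each $V_i$ are always unused.

To find the next cycle, list the vertices of $C$ in order as $i_1,\ldots,i_s$, going round twice if $C$ is a digon, so that $s\in\{3,4\}$. Take disjoint sets $U_j\subseteq V_{i_j}$ of unused vertices with $|U_j|\ge\eta\ell/3>2\gamma\ell$. We have $(\theta-\gamma)\eta/3>\gamma$. So, by regularity, all but at most $2\gamma\ell$ vertices $u\in U_1$ are such that both $U_2'=N^+(u)\cap U_2$ and $U_s'=N^-(u)\cap U_s$ have more than $\gamma\ell$ vertices. Fix such a vertex $u$. If $s=3$, there is an arc from $U_2'$ to $U_3'$. If $s=4$, all but at most $2\gamma\ell$ vertices of $U_3$ have an in-neighbor in $U_2'$ and an out-neighbor in $U_4'$. In both cases we obtain the required cycle.

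Since $|\mathcal C|\le3m_1^4$ and $n$ is large, the number of cycles chosen is at least
$$(1-\eta)\big(\tfrac14+\eta\big)(1-\gamma)n-3m_1^4\ge\big(\tfrac14+\tfrac\eta2\big)n\ge k+1 .$$

\subsection{Showing that an extremal $D$ is $k$-partitionable}

Let $X_1$ be as in the definition, and let $Y_0=V(D)\setminus X_1$. Every vertex of $X_1$ has out-degree and in-degree at most $|Y_0|+\varepsilon_0n$. Any vertex $v$ of $D$ either has $vx\notin E(D)$ for some $x\in X_1\setminus\{v\}$, or has $d^+(v)\ge|X_1|-1$. From this and the symmetric statement,
\begin{equation}\label{semi}
d^+(v),\,d^-(v)\ge|X_1|-\varepsilon_0n\ge0.49n\quad\mbox{for all } v\in V(D).
\end{equation}
In particular, each vertex of $X_1$ has at least $|X_1|-2\varepsilon_0n$ out-neighbors in $Y_0$, and the same bound holds for in-neighbors. Hence $|X_1|$ and $|Y_0|$ differ by at most $2\varepsilon_0n$, and each vertex of $X_1$ is doubly joined to all but at most $8\varepsilon_0n=\delta^2n$ vertices of $Y_0$. Let $Y_1$ be the set of vertices of $Y_0$ that are doubly joined to all but at most $\delta n$ vertices of $X_1$. By counting pairs, $|Y_0\setminus Y_1|\le\delta n$. Thus $|X_1|,|Y_1|\ge(\frac12-2\delta)n$, and
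\begin{equation}\label{joined}
\begin{split}
&\mbox{each vertex in one of $X_1$, $Y_1$ is doubly joined to}\\
&\mbox{all but at most $\delta n$ vertices of the other.}
\end{split}
\end{equation}

A vertex has \textit{type $X$} if it has at least $n/100$ out-neighbors and at least $n/100$ in-neighbors in $Y_1$. It has \textit{type $Y$} if the same holds with $X_1$ in place of $Y_1$. A vertex may have both types. Let $Z$ be the set of vertices with neither type, and put $z=|Z|$. Then $Z\subseteq Y_0\setminus Y_1$, so $z\le\delta n$. By (\ref{semi}), each vertex of $Z$ has at least $n/100$ out-neighbors in one of $X_1$, $Y_1$, and at least $n/100$ in-neighbors in the other.

Partition $V(D)\setminus Z$ into a set $X\supseteq X_1$ of vertices of type $X$ and a set $Y\supseteq Y_1$ of vertices of type $Y$. Their sizes differ by at most $3\delta n$. As long as one part exceeds the other by at least $2$ and contains a vertex of both types, move such a vertex to the smaller part. At most $2\delta n$ vertices are moved. We keep the names $X$ and $Y$ for the final parts. Call the vertices of $(X\cap X_1)\cup(Y\cap Y_1)$ \textit{typical}; at most $3\delta n$ vertices of $D$ are not typical.

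All properties used from now on are symmetric in $(X,X_1)$ and $(Y,Y_1)$. So we may assume that $p=|X|-|Y|\ge0$. Then $p\le3\delta n$ and
\begin{equation}\label{sizes}
n=2|Y|+p+z .
\end{equation}
Let $M$ be a largest matching of $D[X]$ in which every arc has at least one typical end, and put $q=\min\{|M|,p\}$.

\begin{clm}\label{matching}
$q+z\ge0.9(p+z)$.
\end{clm}
\begin{proof}
We may assume that $q=|M|<p$. Let $U$ be the set of typical vertices of $X$ not covered by $M$. Then $U\subseteq X_1$ and $|U|\ge0.49n$. By the maximality of $M$, the set $U$ is independent, and all neighbors of its vertices lie in $Y\cup Z\cup V(M)$.

Between $U$ and a vertex that does not have type $Y$ there are at most $|U|+n/100\le\frac{10}9|U|$ arcs. This applies to the vertices of $Z$. It also applies to those of $V(M)$: if $M\ne\emptyset$, then $p\ge2$, and so no vertex of $X$ has type $Y$.

Let $ab\in M$. There are no distinct $u,u'\in U$ with $u$ adjacent to $a$ and $u'$ adjacent to $b$, for otherwise $M$ could be enlarged. So either one of $a$, $b$ has no neighbor in $U$, or there are at most four arcs between $\{a,b\}$ and $U$. In both cases there are at most $\frac{10}9|U|$ such arcs. By Lemma \ref{basic} (2),
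$$n|U|\le\sum_{u\in U}d(u)\le2|Y||U|+\tfrac{10}9(q+z)|U|,$$
and the claim follows from (\ref{sizes}).
\end{proof}

\begin{clm}\label{build}
Let $s=\lfloor(|Y|+q+z)/2\rfloor$. Then $D$ contains $s$ disjoint short cycles. If $q=p$, then $D$ is also $s$-partitionable.
\end{clm}
\begin{proof}
We perform the following steps in order, always choosing unused vertices.

(i) Take $q$ arcs of $M$, and extend each to a triangle by a typical vertex of $Y$.

(ii) Extend each vertex of $Z$ to a triangle by one typical vertex of $X$ and one typical vertex of $Y$.

(iii) Discard any $p-q$ unused vertices of $X$.

(iv) Put each remaining vertex $v$ that is not typical on a $4$-cycle $vabcv$, where $a$ and $c$ are typical vertices of the part not containing $v$, and $b$ is a typical vertex of the part containing $v$. Here $b$ is chosen last.

These steps use or discard at most $30\delta n$ vertices. Each new vertex is chosen from a set of at least $n/100=100\delta n$ vertices of $X_1$ or $Y_1$, and is only further required to be typical, unused, and doubly joined to at most two given typical vertices of the other part. In (i), this holds because one end of the arc is typical and the other has type $X$. By (\ref{joined}), at most $(2+30+2)\delta n$ candidates are excluded, so all choices are possible.

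After (iii), each of $X$ and $Y$ has exactly $h=|Y|-q-z$ vertices left. Each cycle in (iv) uses two vertices of each part. So in the end each part has $h'$ vertices left, all typical, where $h'\ge0.49n$ and $h'\equiv h\pmod2$.

If $h'$ is odd, use (\ref{joined}) to remove three vertices from each part such that all nine pairs between them are doubly joined. These six vertices contain both a $4$-cycle and a $6$-cycle. Now split the remaining vertices of each part into pairs arbitrarily. Call a pair in $X$ and a pair in $Y$ \textit{compatible} if each vertex of one is doubly joined to each vertex of the other. Both parts have the same number of pairs, at least $0.24n$, and by (\ref{joined}) each pair is incompatible with at most $2\delta n$ pairs of the other part. By Hall's theorem, all the pairs can be matched compatibly. Each matched couple of pairs spans a $4$-cycle.

Altogether we have $q+z+\lfloor h/2\rfloor=s$ disjoint short cycles. If $q=p$, then nothing is discarded in (iii). Taking the $6$-cycle on the six removed vertices when $h'$ is odd, we then obtain $s$ disjoint proper cycles covering $V(D)$.
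\end{proof}

By (\ref{sizes}), Claim \ref{matching} and $n\ge4k-1$,
\begin{equation}\label{final}
|Y|+q+z\ge\frac n2+0.4(p+z)\ge2k-\frac12+0.4(p+z).
\end{equation}
The left side is an integer, so $s\ge k$, and $D$ has $k$ disjoint short cycles by Claim \ref{build}. If $s\ge k+1$, then $D$ is $k$-partitionable by Lemma \ref{merge}. If $s=k$, then $|Y|+q+z\le2k+1$, and (\ref{final}) gives $p+z\le3$. Now Claim \ref{matching} yields $p-q\le0.3$, so $q=p$, and $D$ is $k$-partitionable by Claim \ref{build}.

This proves Theorem \ref{main}.

\section{Concluding remarks}\label{remarks}

The following two examples, which are essentially those of \cite{CY}, justify Remark (1) in Section \ref{intro}. The first concerns the order and the second concerns the degree sum.

\medskip
\noindent\textbf{Example 1.} Let $D_1$ consist of an independent set $X$ of $\lfloor n/2\rfloor$ vertices and a set $Y$ of $\lceil n/2\rceil$ vertices, where each vertex of $Y$ is doubly joined to all other vertices. Then $\sigma(D_1)\ge2|Y|\ge n$. Every proper cycle has at least two vertices in $Y$, so $D_1$ has at most $\lfloor|Y|/2\rfloor=\lfloor(n+1)/4\rfloor$ disjoint proper cycles. Hence $D_1$ is not $k$-partitionable if $n\le4k-2$.

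\medskip
\noindent\textbf{Example 2.} Let $n\ge3$ be odd, and let $D_2$ be obtained from $K_{(n-1)/2,(n+1)/2}$ by replacing each edge with a digon. Then $\sigma(D_2)=n-1$, and $D_2$ has no 2-factor.

\medskip
Thus, for large $n$, Woodall's condition forces a partition into $k$ proper cycles exactly when $1\le k\le\lfloor(n+1)/4\rfloor$. We expect that the lower bound noted by Chiba and Yamashita is the right one for small orders as well.

\begin{conjecture}\label{conj}
Let $k$ be a positive integer. Every digraph $D$ of order $n\ge4k-1$ with $\sigma(D)\ge n$ is $k$-partitionable.
\end{conjecture}

By Theorems \ref{six} and \ref{main}, a counterexample would satisfy $n<\min\{n_0,\,6k+33\}$, so there are at most finitely many. Conjecture \ref{conj} is known for digraphs in which every arc lies in a digon, by the results on graphs recalled in Section \ref{intro}. Further degree conditions for disjoint cycles are surveyed in \cite{Survey}.

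\end{document}
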